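\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}

\title[Partitioning hypergraphs into independent transversals]{Partitioning Hypergraphs of Low Degree into Independent Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\ge50$ and $\varepsilon>0$, and let $b$ be large. We prove that a $k$-uniform hypergraph with any number of blocks of size $b$ can be partitioned into $b$ independent transversals, provided that each block meets at most $\bigl(\frac{(k-1)^{k-1}}{k^k}-\varepsilon\bigr)b^k$ edges and each vertex has degree at most $b^{k-1}/(2k)$. The first constant is best possible for every such $k$: by a construction of Song and Wang, any larger constant does not force even one independent transversal.

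It follows that the maximum degree threshold for strong coloring of $k$-uniform hypergraphs is $(1+O(1/k))\,b^{k-1}/(\ee k)$, asymptotically the same as for a single independent transversal. This gives an analogue of the strong coloring conjecture for hypergraphs of large uniformity.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite hypergraph whose vertices are divided into \emph{blocks}. A set of vertices is \emph{stretched} if no two of them share a block. A \emph{transversal} is a stretched set that meets all blocks, and it is \emph{independent} if it contains no edge. When every block has size $b$, the most one can ask for is a partition of $V(H)$ into $b$ independent transversals. Such a partition is a \emph{strong coloring}: each block receives all $b$ colors and no edge is monochromatic. The notion was introduced for graphs by Alon~\cite{Alon} and Fellows~\cite{Fellows}.

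For a graph of maximum degree $\Delta$, blocks of size $2\Delta$ force an independent transversal by a theorem of Haxell~\cite{Haxell01}, and Szab\'o and Tardos~\cite{ST} showed that smaller blocks do not. The strong coloring conjecture asserts that the same block size forces a strong coloring. Haxell~\cite{Haxell04,Haxell08} obtained the bounds $3\Delta-1$ and $(11/4+o(1))\Delta$. Aharoni, Berger, and Ziv~\cite{ABZ} proved the fractional form of the conjecture, and Lo and Sanhueza-Matamala~\cite{LS} proved it asymptotically when $\Delta$ is linear in the number of vertices. For locally sparse graphs, see Chakraborti and Tran~\cite{CT} and Zhang~\cite{Zhang}.

For $k$-uniform hypergraphs, the threshold for one independent transversal has recently been located quite precisely. Write
\[
\beta_k:=\frac{(k-1)^{k-1}}{k^k}=\frac{1+O(1/k)}{\ee k}.
\]
Wanless and Wood~\cite{WW} proved that an independent transversal exists if every block has size $b$ and meets at most $\beta_kb^k$ stretched edges. Groenland, Kaiser, Treffers, and Wales~\cite{GKTW} showed that $\beta_k$ cannot be increased, and asked whether this remains so for hypergraphs of small maximum degree. Song and Wang answered their question.

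\begin{theorem}[Song--Wang~\cite{SW}]\label{thm:SW}
For fixed $k\ge3$ and every $b\ge2$, there is a $k$-uniform hypergraph with blocks of size $b$ and no independent transversal, in which each block meets at most $(\beta_k+O_k(b^{-1}))b^k$ edges and each vertex has degree at most $(\beta_{k-1}+O_k(b^{-1}))b^{k-1}$.
\end{theorem}

Much less is known about strong colorings of hypergraphs. The standard tool is the lopsided local lemma for random permutations~\cite{ES,LuSz,HSperm}, and we know of no better general bound. Color each block by a random bijection. The event that a given edge receives a given color has probability $b^{-k}$. It interacts with at most $kb\Delta$ events through its vertices, and with at most $kb\Delta$ more through its color. So a strong coloring exists when $\Delta\le b^{k-1}/(2\ee k)$, which is about half of the Wanless--Wood bound. (Recent logarithmic improvements of the local lemma for hypergraph clique factors~\cite{DHLP} assume a codegree condition instead.) The counterpart of the strong coloring conjecture is thus the following question.

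\begin{problem}\label{prob}
Is the factor of two necessary? Or does a $k$-uniform hypergraph have a strong coloring under essentially the same degree bound that forces one independent transversal?
\end{problem}

Our main result shows that the factor of two can be removed for every $k\ge50$.

\begin{theorem}\label{thm:main}
For every $k\ge50$ and $\varepsilon>0$ there is $b_0$ with the following property. Let $H$ be a $k$-uniform hypergraph with any finite number of blocks, all of size $b\ge b_0$. Suppose that each block meets at most $(\beta_k-\varepsilon)b^k$ stretched edges and each vertex lies in at most $b^{k-1}/(2k)$ stretched edges. Then $V(H)$ can be partitioned into $b$ independent transversals.
\end{theorem}

Since $\beta_{k-1}<1/(2k)$, the hypergraphs of Theorem~\ref{thm:SW} satisfy the vertex condition. Hence, among hypergraphs satisfying that condition, $\beta_k$ is the exact threshold constant for every $k\ge 50$. Below it there is a full partition, and above it there may be no independent transversal at all. Some vertex condition is needed, because a vertex that forms an edge with every transversal of $k-1$ other blocks lies in no independent transversal.

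Let $\sigma_k$ be the supremum of all $\theta$ such that, for all large $b$, every $k$-uniform hypergraph with blocks of size $b$ and maximum degree at most $\theta b^{k-1}$ has a strong coloring. Theorems~\ref{thm:SW} and~\ref{thm:main} give the following at once.

\begin{corollary}\label{cor}
For $k\ge50$ we have $\beta_k\le\sigma_k\le\beta_{k-1}$. In particular, $\sigma_k=(1+O(1/k))/(\ee k)$.
\end{corollary}

The first step of the proof is a fractional version, which needs no assumption on $b$ and no $\varepsilon$.

\begin{theorem}\label{thm:fractional}
Let $k\ge50$, and let $H$ be a $k$-uniform hypergraph with blocks of size $b$. Suppose that each block meets at most $\beta_kb^k$ stretched edges and each vertex lies in at most $b^{k-1}/(2k)$ stretched edges. Then there is a random independent transversal that contains each vertex with probability exactly $1/b$.
\end{theorem}

The passage from a fractional solution to a partition, by a semi-random packing and absorption, follows the general plan of~\cite{LS}. There are two difficulties. First, the Moser--Tardos process~\cite{MT} favors some vertices by a factor $1+O(1/k)$, which changes the weight of an edge by a constant factor. At the threshold there is no room to compensate while the process runs. We therefore correct the bias after the process has stopped, by a sparse round of switches. Second, the number of blocks is unbounded and the output of the process is not locally determined. We handle this by comparing the process with a truncation of it.

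Section~\ref{sec:tools} collects the tools. Section~\ref{sec:random} constructs the random transversal and proves Theorem~\ref{thm:fractional}. Section~\ref{sec:nibble} removes many disjoint transversals while keeping the remainder quasirandom, and Section~\ref{sec:absorber} absorbs the remainder and proves Theorem~\ref{thm:main}.

\section{The basic tools}\label{sec:tools}

Fix $k\ge50$ and put $M:=k/(k-1)$. We shall use
\begin{equation}\label{eq:M}
\beta_kM^k=M-1,\qquad k\beta_kM^{k-1}=1,\qquad M^{k-1}<\ee<M^k<2.78.
\end{equation}
Asymptotic notation refers to $b\to\infty$. Implied constants may depend on $k$ and on quantities declared fixed, but never on the number of blocks.

\subsection*{Systems and tests}
A \emph{system of order $m$} is a finite hypergraph with blocks of size $m$ whose edges are stretched and have between $2$ and $k$ vertices. The \emph{load} of a vertex $v$ is $\lambda(v):=\sum_{e\ni v}m^{1-|e|}$. The load of a block $U$ is the average load of its vertices, that is, $\sum_{e\cap U\ne\varnothing}m^{-|e|}$. For $\eta\ge0$, a system is \emph{$\eta$-good} if all block loads are at most $\beta_k-\eta$ and all vertex loads are at most $0.51/k-\eta$. Two blocks are \emph{adjacent} if they are equal or some edge meets both. In a $0$-good system, each block meets at most $m^k$ edges and is adjacent to at most $km^k$ blocks.

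A system is \emph{reduced} if $\sum_{e\supseteq g}m^{-|e\setminus g|}\le1$ for every set $g$ of at least two vertices. The next lemma is the usual codegree reduction; see, for example,~\cite{CM}.

\begin{lemma}\label{lem:reduce}
For every system $H$ there is a reduced system $H'$ on the same blocks such that no load increases, each edge of $H$ contains an edge of $H'$, and each edge of $H'$ lies in an edge of $H$.
\end{lemma}

\begin{proof}
While some $g$ violates the inequality, replace all edges containing $g$ by the single edge $g$. This lowers the number of edges. A vertex of $g$ gains load $m^{1-|g|}$ and loses more than that, and other vertices gain nothing.
\end{proof}

Let $V$ be the vertex set of a system of order $b$. A \emph{pool of order $m$} is a set $R\subseteq V$ with exactly $m$ vertices in each block. A \emph{test} $\phi$ assigns a weight $\phi_f\ge0$ to each nonempty stretched set $f$ with $|f|\le k$, and its value on $R$ is
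\[
\phi(R):=\sum_{f\subseteq R}\phi_f\,m^{-|f|}.
\]
It is \emph{$C$-bounded on $R$} if $\sum_{g\subseteq f\subseteq R}\phi_f\,m^{-|f\setminus g|}\le C$ for every $g\subseteq R$, including $g=\varnothing$. If $\phi$ is $1$-bounded on $V$, then
\begin{equation}\label{eq:restrict}
\phi\text{ is }(b/m)^k\text{-bounded on }R\qquad\text{and}\qquad\phi(R)\le(b/m)^k\phi(V).
\end{equation}
The \emph{support} of $\phi$ is the set of blocks that meet a set of positive weight. A family of tests is \emph{local} if each support has $b^{O(1)}$ blocks and each block lies in $b^{O(1)}$ supports.

The \emph{load test} of a vertex $v$ gives weight $1$ to $e\setminus\{v\}$ for each edge $e\ni v$, and that of a block gives weight $1$ to each edge meeting the block. For blocks and for vertices of $R$, the values of these tests on $R$ are the loads in $H[R]$. In a reduced system with all loads at most $1$, the load tests are $1$-bounded on $V$ and form a local family.

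\subsection*{A local lemma for sums}
Let $\cX$ be a finite set of independent random variables, each with a \emph{weight} $M_x\ge1$. An \emph{atom} is an event $A$ together with a set $\cX_A\subseteq\cX$ that determines it. For a countable sum $\Phi=\sum_Ac_A\one_A$ over atoms, with all $c_A\ge0$, put
\[
\|\Phi\|:=\sum_Ac_A\Pr(A)\prod_{y\in\cX_A}M_y,
\]
and let $\|\Phi\|_x$ be the same sum restricted to atoms with $x\in\cX_A$. If two such sums involve disjoint sets of variables, then the norm of their product is the product of their norms.

The following is a form of the partial resampling theorem of Harris and Srinivasan~\cite{HSpartial}. We prove it by the counting method used in~\cite{WW}.

\begin{lemma}\label{lem:LLL}
Consider a finite family of such sums, called constraints. Suppose that $\|\Phi\|<1$ for each constraint and that
\begin{equation}\label{eq:LLL}
\sum_\Phi\frac{\|\Phi\|_x}{1-\|\Phi\|}\le M_x-1\qquad\text{for each }x\in\cX.
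\end{equation}
Then with positive probability every constraint is less than $1$.
\end{lemma}

\begin{proof}
Call the variables and the constraints \emph{items}, and put $M_\Phi:=1/(1-\|\Phi\|)$. For an atom $A$ of $\Phi$, let $S_A:=\cX_A\cup\{\Phi\}$. Then every item $x$ satisfies
\begin{equation}\label{eq:items}
\sum_{A:\,x\in S_A}c_A\Pr(A)\prod_{y\in S_A}M_y\le M_x-1 .
\end{equation}
For a set $S$ of items, let $\Phi^S$ be the part of $\Phi$ formed by the atoms with $S_A\subseteq S$, and let $Z(S):=\E\prod_\Phi(1-\Phi^S)_+$. As $Z(\varnothing)=1$, it suffices to prove that $Z(S-x)\le M_xZ(S)$ for $x\in S$. We use induction on $|S|$.

Changing one factor at a time gives
\[
Z(S-x)-Z(S)\le\sum_\Phi\ \sum_{\substack{A\text{ atom of }\Phi\\ x\in S_A\subseteq S}}c_A\,\E\Bigl[\one_A\prod_{\Psi\ne\Phi}(1-\Psi^{S-x})_+\Bigr].
\]
Since $\Phi^{S\setminus S_A}=0$, the product is at most $\prod_\Psi(1-\Psi^{S\setminus S_A})_+$, which is independent of $A$. So the expectation is at most $\Pr(A)Z(S\setminus S_A)$. By induction, $Z(S\setminus S_A)\le Z(S-x)\prod_{y\in S_A-x}M_y$. Now \eqref{eq:items} gives $Z(S-x)-Z(S)\le(1-1/M_x)Z(S-x)$, as required.
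\end{proof}

We call the term of \eqref{eq:LLL} belonging to $\Phi$ the \emph{contribution} of $\Phi$ at $x$.

\subsection*{Random partitions}
The next proof uses the moment method of~\cite{JOR}.

\begin{lemma}\label{lem:partition}
Fix $C,\eta>0$, and let $b$ be large. Let $R$ be a pool of order $m=Ns$ with $s\ge\log^3b$, and let $\cF$ be a local family of tests that are $C$-bounded on $R$. Then $R$ can be partitioned into pools $G_1,\ldots,G_N$ of order $s$ such that $\phi(G_i)\le\phi(R)+\eta$ for all $\phi\in\cF$ and all $i$.
\end{lemma}

\begin{proof}
Split the part of $R$ in each block uniformly and independently. Then $\Pr(F\subseteq G_i)\le N^{-|F|}$ for all $F\subseteq R$. Let $\ell:=\lceil\sqrt s\,\rceil$. If $|F|\le k\ell$, then grouping the sets $f$ according to $f\cap F$ gives
\[
\sum_{f\subseteq R}\phi_fs^{-|f|}N^{-|f\setminus F|}
=\sum_{f\subseteq R}\phi_fs^{-|f\cap F|}m^{-|f\setminus F|}
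\le\phi(R)+C\sum_{j=1}^k\Bigl(\frac{k\ell}s\Bigr)^j\le\phi(R)+\frac\eta2 .
\]
Expanding $\phi(G_i)^\ell$ and summing over one factor at a time, we obtain $\E\,\phi(G_i)^\ell\le(\phi(R)+\eta/2)^\ell$. Since $\phi(R)\le C$, the event $\phi(G_i)>\phi(R)+\eta$ has probability $\ee^{-\Omega(\ell)}=b^{-\omega(1)}$. Each such event shares a block with $b^{O(1)}$ others, so the symmetric local lemma applies.
\end{proof}

\section{The random transversal}\label{sec:random}

In this section $H$ is a $0$-good system of order $s$, and $D:=ks^k$. We first run a resampling process, then correct its marginals, and finally compare the result with a truncated version.

\subsection*{The resampling process}
Divide the edges greedily into $D$ classes so that edges meeting a common block lie in different classes. For each block $U$, let $X_U(0),X_U(1),\ldots$ be independent uniform vertices of $U$. Start with the transversal formed by the vertices $X_U(0)$. To \emph{resample} an edge is to replace the current vertex in each of its blocks by the next entry for that block. A \emph{sweep} goes through the classes in order, and resamples each edge of the current class that is contained in the current transversal. We perform sweeps until the transversal is independent.

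The analysis uses the witness structures of~\cite{MT,KS,Pegden}. A \emph{heap} is a finite sequence of edges, considered up to exchanging consecutive terms that meet no common block. Its terms are partially ordered by the transitive closure of the relation ``is earlier than, and meets a common block with''. A heap is \emph{rooted at} a set $I$ of blocks if each maximal term meets a block of $I$. It is \emph{consistent} if, for all $U$ and $j$, its $j$th term meeting $U$ contains $X_U(j-1)$. A heap $\tau$ with $|\tau|$ terms is consistent with probability $w(\tau):=\prod_{e\in\tau}s^{-|e|}$.

At any time, the list of edges resampled so far is a consistent heap. Its terms that meet a block of $I$, together with all terms below them, form a heap rooted at $I$, which we call the \emph{history} of $I$. The history is consistent, because it contains an initial segment of the resamplings of every block.

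\begin{lemma}\label{lem:heaps}
Suppose that all block loads are at most $\theta$, and that $z\ge1$ and $z\theta\le\beta_k$. Give each heap $\tau$ the weight $z^{|\tau|}w(\tau)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The heaps rooted at a set $I$ of blocks have total weight at most $M^{|I|}$.
\item Fix a block $U$, and let $g(W)$ be the total weight of the heaps that are rooted at the block $W$ and have a term meeting $U$. If $z\theta<\beta_k$, then $\sum_Wg(W)\le M/(1-z\theta/\beta_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A heap rooted at $\{W_1,\ldots,W_j\}$ is a concatenation of heaps rooted at $W_1,\ldots,W_j$. Indeed, split off the terms that meet $W_1$ and all terms below them, and repeat. A nonempty heap rooted at a single block $W$ has a unique maximal term $e$, and its other terms form a heap rooted at the blocks of $e$. It is therefore determined by an edge $e$ meeting $W$ and by one smaller heap rooted at each block of $e$. By induction on $n$, the heaps with at most $n$ terms rooted at $W$ have total weight at most $1+z\theta M^k\le M$. This proves (i).

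For (ii), define $g_n$ like $g$, using only heaps with at most $n$ terms. In the decomposition above, $U$ is met either by $e$ or by one of the smaller heaps. Hence
\[
g_n(W)\le\sum_{e\cap W\ne\varnothing}zs^{-|e|}\Bigl(M^k\one[e\cap U\ne\varnothing]+M^{k-1}\sum_{W':\,e\cap W'\ne\varnothing}g_{n-1}(W')\Bigr).
\]
Sum over $W$. Each edge is counted at most $k$ times, so \eqref{eq:M} gives
\[
\sum_Wg_n(W)\le\frac{z\theta}{\beta_k}\Bigl(M+\sum_Wg_{n-1}(W)\Bigr),
\]
and (ii) follows.
\end{proof}

Different resamplings of an edge $e$ give different consistent heaps whose unique maximal term is $e$. By Lemma~\ref{lem:heaps}(i) with $z=1$, the expected number of resamplings of $e$ is at most $s^{-|e|}M^k$. So the process stops almost surely, at an independent transversal $T$.

If $f\subseteq T$, then the final history of the blocks of $f$ is consistent, and the vertices of $f$ are the next entries after those used by that history. Summing over the possible histories, as in~\cite{HSS}, we get
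\begin{equation}\label{eq:spread}
\Pr(f\subseteq T)\le(M/s)^{|f|}\qquad\text{for every stretched set }f.
\end{equation}

Put $\mu_u:=\Pr(u\in T)$. Whether the process reads $X_U(j)$ does not depend on the value of $X_U(j)$. Thus all vertices of $U$ are read equally often in expectation. A copy of $u$ that is read either stays in $T$ or is discarded when an edge containing $u$ is resampled. The expected number of discarded copies is at most $\lambda(u)M^k/s\le1.42/(ks)$. Therefore, for $u,u'$ in the same block,
\begin{equation}\label{eq:bias}
|\mu_u-\mu_{u'}|\le\frac{1.42}{ks},\qquad\text{and so}\qquad\mu_u\ge\frac{0.97}s .
\end{equation}

\subsection*{The switching step}
Independently of the above, each block $U$ becomes \emph{active} with probability $2/k$, and chooses a uniform vertex $y_U\in U$ and a uniform number $\xi_U\in[0,1]$. Let $P$ be the set of vertices $y_U$ of the active blocks. An active block $U$ is \emph{safe} if no edge $e\ni y_U$ has $e\setminus\{y_U\}\subseteq T\cup P$.

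Given numbers $a(u,u')\in[0,1]$, form $T^*$ from $T$ as follows. In every safe block $U$, replace the vertex $u$ of $T$ by $y_U$ if $\xi_U<a(u,y_U)$. Then $T^*$ is an independent transversal. Indeed, an edge in $T^*$ would lie in $T\cup P$ and contain the new vertex of a safe block.

\begin{lemma}\label{lem:uniform}
The numbers $a(u,u')$ can be chosen so that $\Pr(u\in T^*)=1/s$ for every vertex $u$.
\end{lemma}

\begin{proof}
For $u,u'\in U$, let $J(u,u')$ be the probability that $u\in T$, that $U$ is safe, and that $y_U=u'$. This does not depend on the numbers $a(\cdot,\cdot)$. By \eqref{eq:spread},
\[
\sum_{e\ni u'}\Pr\bigl(u\in T,\ e\setminus\{u'\}\subseteq T\cup P\bigr)
\le\frac Ms\sum_{e\ni u'}\Bigl(\frac{M+2/k}s\Bigr)^{|e|-1}
\le\frac{\lambda(u')M^k\ee^2}s\le\frac{0.21}s .
\]
The events on the left are independent of $y_U$ and of whether $U$ is active. With \eqref{eq:bias}, this gives
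\[
J(u,u')\ge\frac2{ks}\cdot\frac{0.97-0.21}s>\frac{1.42}{ks^2}.
\]
Let $\mu$ be the minimum of $\mu_u$ over $u\in U$. By \eqref{eq:bias}, we may choose $a(u,u')\in[0,1]$ with $a(u,u')J(u,u')=(\mu_u-\mu)/s$. Then
\[
\Pr(u\in T^*)=\mu_u-(\mu_u-\mu)+\sum_{u'\in U}\frac{\mu_{u'}-\mu}s=\mu+\frac{1-s\mu}s=\frac1s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
The stretched edges of $H$ form a $0$-good system of order $b$, and no other edge can lie in a transversal. Apply Lemma~\ref{lem:uniform}.
\end{proof}

\subsection*{The truncated process}
Let $\widetilde T$ be obtained by applying the same switching step, with the same numbers $a(u,u')$, to the transversal reached after $s$ sweeps. It is a transversal, though it need not be independent. The \emph{data} of a block $U$ consist of the sequence $X_U$, the choice of whether $U$ is active, $y_U$, and $\xi_U$. A heap is \emph{long} if it has more than $s$ terms.

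\begin{lemma}\label{lem:truncate}
The vertex of $\widetilde T$ in a block $U$ is determined by the data of the blocks within distance $sD+1$ of $U$. If it differs from the vertex of $T^*$ in $U$, then some block adjacent to $U$ is the root of a consistent long heap.
\end{lemma}

\begin{proof}
Processing one class, or switching, updates each block using only adjacent blocks. This gives the first claim.

If the two vertices differ, then a block $W$ adjacent to $U$ is resampled after sweep $s$. Suppose that an edge $e$ is resampled in sweep $j\ge2$. Then some edge meeting a block of $e$, possibly $e$ itself, was resampled earlier in sweep $j-1$ or $j$. Otherwise $e$ would already have been contained in the transversal at its turn in sweep $j-1$. Following these edges backwards gives a chain that visits every sweep down to the first. Hence the final history of $W$ is long.
\end{proof}

\section{The nibble}\label{sec:nibble}

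We now remove one batch of disjoint independent transversals from a pool. Put $\gamma:=1/(10k)$.

\begin{lemma}\label{lem:nibble}
Fix $\eta,\delta>0$, and let $b$ be large. Let $H$ be a system of order $b$. Let $\cF$ be a local family of tests, all $1$-bounded on $V$, that includes the load tests of $H$. Let $R$ be a pool of order $m=Ns\ge\delta b$, where $\delta b^\gamma\le s\le2b^\gamma$, and suppose that $H[R]$ is $2\eta$-good. Then $R$ contains $N$ disjoint independent transversals whose removal leaves a pool $R'$ with
\[
\phi(R')\le\phi(R)+s^{-2}\qquad\text{for all }\phi\in\cF .
\]
\end{lemma}

\begin{proof}
Note that $N\ge b^{0.99}$ and $s^6\le b^{0.02}$. By \eqref{eq:restrict}, all tests in $\cF$ are $O(1)$-bounded on $R$.

\smallskip
\emph{Splitting the pool.} For $\phi\in\cF$ and $j\in\{1,2\}$, define a test on the stretched $j$-subsets $g$ of $R$ by
\[
\phi^{(j)}_g:=\sum_{g\subseteq f\subseteq R}\phi_f\,m^{-|f\setminus g|}.
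\]
These tests are again local and $O(1)$-bounded on $R$, since each $f$ has at most $k^2$ subsets of size $j$. Apply Lemma~\ref{lem:partition} to them and to $\cF$. We obtain pools $G_1,\ldots,G_N$ of order $s$ such that each $H[G_i]$ is $\eta$-good and
\begin{equation}\label{eq:mass}
\sum_{f\subseteq R,\ |f\cap G_i|\ge j}\phi_f\,m^{-|f|}\le N^{-j}\phi^{(j)}(G_i)=O(N^{-j})\qquad(j=1,2).
\end{equation}

Run the construction of Section~\ref{sec:random} independently in each $H[G_i]$, producing $T_i^*$ and $\widetilde T_i$. In run $i$, heaps and adjacency refer to $H[G_i]$. Put $R':=R\setminus\bigcup_iT_i^*$ and $\widetilde R:=R\setminus\bigcup_i\widetilde T_i$. Both are pools of order $m(1-1/s)$.

Fix $z>1$ with $z^2(\beta_k-\eta)<\beta_k$. Lemma~\ref{lem:heaps}(i), applied with $z^2$, gives for each run and each block $W$
\begin{equation}\label{eq:long}
\sum_{\tau\text{ long, rooted at }W}z^{|\tau|}w(\tau)\le Mz^{-s}=b^{-\omega(1)}.
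\end{equation}

We shall apply Lemma~\ref{lem:LLL}. There is one variable $(i,U)$ for the data of each block $U$ in each run $i$. Every variable has weight $1+\alpha$, where $\alpha:=\exp(-b^{0.3})$. Each test gives two constraints.

\smallskip
\emph{The truncated runs.} By Lemmas~\ref{lem:uniform} and~\ref{lem:truncate} and by \eqref{eq:long}, each $u\in G_i$ lies in $\widetilde T_i$ with probability at least $1/s-1/b$. So a set $f\subseteq R$ whose vertices lie in different pools $G_i$ is contained in $\widetilde R$ with probability at most $(1-1/s+1/b)^{|f|}$. By \eqref{eq:mass} with $j=2$, the remaining sets add only $O(1/N)$ to $\phi(\widetilde R)$. Hence
\[
\E\,\phi(\widetilde R)\le\phi(R)+O(1/N).
\]
By \eqref{eq:mass} with $j=1$, changing one $\widetilde T_i$ changes $\phi(\widetilde R)$ by $O(1/N)$. Let $E_\phi$ be the event that $\phi(\widetilde R)>\phi(R)+s^{-3}$. The bounded differences inequality~\cite{McD} gives
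\[
\Pr(E_\phi)\le\exp(-\Omega(N/s^6))\le\exp(-b^{0.9}).
\]
By Lemma~\ref{lem:truncate}, $E_\phi$ is determined by at most $b^{O(1)}D^{sD+1}\le\exp(b^{0.2})$ variables, where $D=ks^k$. In the same way, each variable is involved in at most $\exp(b^{0.2})$ of these events. Our first constraint is $\one_{E_\phi}$. Its norm is at most $2\exp(-b^{0.9})$, so these constraints contribute $o(\alpha)$ in total at each variable.

\smallskip
\emph{The long heaps.} Let $Q_{\phi,i}$ count the pairs $(W,\tau)$ in which $W$ is adjacent in run $i$ to a block of the support of $\phi$, and $\tau$ is a consistent long heap of run $i$ rooted at $W$. With $\ell:=\lceil\sqrt b\,\rceil$, our second constraint is
\[
\Psi_\phi:=\sum_{i_1<\cdots<i_\ell}Q_{\phi,i_1}\cdots Q_{\phi,i_\ell}.
\]
The consistency of $\tau$ is determined by at most $k|\tau|$ variables, and $(1+\alpha)^k\le z$. So \eqref{eq:long} gives $\|Q_{\phi,i}\|\le1/(2N)$, and hence $\|\Psi_\phi\|\le2^{-\ell}$.

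Now let $x=(i,U)$. In run $i$, each block serves as the root $W$ for $b^{O(1)}$ tests. Lemma~\ref{lem:heaps}(ii) therefore gives $\sum_\phi\|Q_{\phi,i}\|_x\le b^{O(1)}$, and so
\[
\sum_\phi\|\Psi_\phi\|_x\le2^{-(\ell-1)}\sum_\phi\|Q_{\phi,i}\|_x\le b^{O(1)}2^{-\ell}=o(\alpha).
\]

\smallskip
Thus Lemma~\ref{lem:LLL} applies. Choose an outcome in which every run stops, no $E_\phi$ occurs, and every $\Psi_\phi$ is less than $1$. For each $\phi$, fewer than $\ell$ runs have $Q_{\phi,i}\ge1$. In the other runs, $T_i^*$ and $\widetilde T_i$ agree on the support of $\phi$, by Lemma~\ref{lem:truncate}. Using \eqref{eq:mass} once more,
\[
\phi(R')\le\phi(\widetilde R)+O(\ell/N)\le\phi(R)+s^{-3}+O(b^{-0.49})\le\phi(R)+s^{-2}.\qedhere
\]
\end{proof}

\section{The absorber}\label{sec:absorber}

Before starting the nibble, we set aside some color classes that miss a few blocks. The vertices left over by the nibble will fill these gaps.

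\subsection*{Color classes with holes}
Let $A_1,A_2,\ldots$ be stretched sets, indexed by \emph{colors}. A \emph{hole} is a pair $(U,c)$ such that $A_c$ misses the block $U$. For such a hole and $u\in U$, we call $(u,c)$ a \emph{placement}. Each placement will be declared either allowed or forbidden. We then let $H_c$ be the system on the blocks missed by $A_c$ whose edges are the sets $e\setminus A_c$, for $e\in E(H)$, that have at least two vertices and contain only vertices $u$ for which $(u,c)$ is an allowed placement.

\begin{lemma}\label{lem:absorber}
For every $\eta>0$ there are an integer $p\ge2$ and $\delta_0>0$ such that the following holds for large $b$. Let $H$ be an $\eta$-good system of order $b$, and let $h$ be an integer with $b^{0.9}\le h\le\delta_0b$. Then there are disjoint stretched independent sets $A_1,\ldots,A_{ph}$, with exactly $h$ holes at each block, and a choice of forbidden placements such that:
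\begin{enumerate}[label=\textup{(\alph*)}]
\item each vertex has at most $h/10$ forbidden placements;
\item each hole has at most $b/10$ forbidden placements;
\item if $(u,c)$ is allowed, then $A_c\cup\{u\}$ is independent and $u$ has load at most $3^{-k}$ in $H_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the $ph$ colors into intervals $I_1,\ldots,I_h$ of size $p$. We apply Lemma~\ref{lem:LLL} with two kinds of variables. For each block $U$ and color $c$, let $v(U,c)$ be a uniform vertex of $U$, with weight $M$. For each block $U$ and $j\le h$, let $\chi(U,j)$ be a uniform color in $I_j$, with weight $2$. For $c\in I_j$, put
\[
A_c:=\{v(U,c):\chi(U,j)\ne c\}.
\]
Each block then has exactly one hole in each interval.

Let $u\in U$ and $c\in I_j$. For an edge $e\ni u$ and a set $g\subseteq e\setminus\{u\}$, let $B(u,c,e,g)$ be the event that $\chi(W,j)=c$ for each block $W$ meeting $g$, and $v(W,c)\in e$ for each block $W$ meeting $e\setminus(g\cup\{u\})$. Define
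\[
Y(u,c):=\sum_{e\ni u}\ \sum_{g\subseteq e\setminus\{u\}}\Bigl(\frac{3^k}b\Bigr)^{|g|}\one_{B(u,c,e,g)},
\qquad
Y_{u,j}:=\sum_{c\in I_j}\one[\chi(U,j)=c]\,Y(u,c).
\]
Forbid the placement $(u,c)$ when $Y(u,c)\ge1$. For an allowed placement, the terms with $g=\varnothing$ show that no edge through $u$ lies in $A_c\cup\{u\}$. The other terms show that $u$ has load at most $3^{-k}$ in $H_c$. So (c) holds once $A_c$ is independent. If $p$ is large in terms of $k$, then
\begin{equation}\label{eq:Y}
\|Y_{u,j}\|=2\sum_{e\ni u}\Bigl(\frac Mb+\frac{2\cdot3^k}{pb}\Bigr)^{|e|-1}\le2.2\,\lambda(u)M^{k-1}\le0.062 .
\end{equation}
We impose four kinds of constraints.

\smallskip
(1) For each edge $e$ and color $c$, take the indicator that $v(W,c)\in e$ for all blocks $W$ meeting $e$. These make the sets $A_c$ independent. Each has norm $o(1)$. At a variable $v(U,c)$, they contribute at most $(1+o(1))(\beta_k-\eta)M^k\le M-1-\eta$ in total.

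\smallskip
(2) For each block $U$ and colors $c\ne c'$, take the indicator that $v(U,c)=v(U,c')$. These make the sets $A_c$ disjoint. Each has norm $M^2/b$, and they contribute at most $2ph/b$ in total at $v(U,c)$.

\smallskip
(3) For each block $U$ and $j\le h$, take $\frac{10}b\sum_{u\in U}Y_{u,j}$. These give (b). By \eqref{eq:Y} and \eqref{eq:M}, the norm is at most $22\beta_kM^{k-1}=22/k\le0.44$. So the contribution at $\chi(U,j)$ is less than $0.8$. No other variable of $U$ occurs in this constraint.

Consider a variable of a different block $W$. It occurs only in atoms whose edge $e$ meets $W$, and each such edge serves at most $k$ blocks $U$. For the variable $v(W,c)$, the color is fixed, so the first factor $2$ in \eqref{eq:Y} becomes $2/p$. For the variable $\chi(W,j)$, the set $g$ meets $W$, so one factor in the power becomes $2\cdot3^k/(pb)$. In both cases the constraints belonging to blocks other than $W$ contribute at most
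\[
\frac{C_k}p\sum_{e\cap W\ne\varnothing}b^{-|e|}\le\frac{C_k}p
\]
in total, where $C_k$ depends only on $k$.

\smallskip
(4) Let $\ell:=\lceil\sqrt b\,\rceil$. For each vertex $u$, take
\[
\binom{\lceil h/10\rceil}{\ell}^{-1}\sum_{j_1<\cdots<j_\ell}Y_{u,j_1}\cdots Y_{u,j_\ell}.
\]
If this is less than $1$, then fewer than $h/10$ indices $j$ have $Y_{u,j}\ge1$, which gives (a). Different values of $j$ involve disjoint variables, and $\ell=o(h)$. So by \eqref{eq:Y} the norm is at most $(11\cdot0.062)^\ell\le0.7^\ell$. Each variable occurs in $b^{O(1)}$ of these constraints, so they contribute $o(1)$ in total.

\smallskip
The total contribution is at most $M-1-\eta+2p\delta_0+C_k/p+o(1)$ at each variable $v(U,c)$, and at most $0.8+C_k/p+o(1)$ at each variable $\chi(U,j)$. Choosing first $p$ large and then $\delta_0$ small, we obtain \eqref{eq:LLL}.
\end{proof}

\subsection*{Filling the holes}
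We use the lopsided local lemma for permutations~\cite{ES,LuSz}, in the form given in~\cite[Theorem~1.1]{HSperm} and the remark following it. Take independent uniformly random bijections, and a finite family of events, each of which prescribes some of their values. Write $B\sim B'$ if the two events involve a common point in the domain or in the range of one of the bijections. If there are numbers $x_B\in[0,1)$ with
\[
\Pr(B)\le x_B\prod_{B'\sim B,\ B'\ne B}(1-x_{B'})\qquad\text{for all }B,
\]
then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon\le3^{-k}$ and that all edges are stretched. Then $H$ is an $\varepsilon$-good system of order $b$. Put $\eta:=\varepsilon/6$.

Let $s_*:=\lceil b^\gamma\rceil$ and $N:=\lfloor b/s_*\rfloor$. Use Lemma~\ref{lem:uniform} to remove $b-Ns_*<s_*$ independent transversals, one at a time. This multiplies the loads by at most $1+o(1)$. So we may assume that $b=Ns_*$, that $b^\gamma\le s_*\le2b^\gamma$, and that $H$ is $5\eta$-good. By Lemma~\ref{lem:reduce}, we may also assume that $H$ is reduced.

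Take $p$ and $\delta_0$ from Lemma~\ref{lem:absorber}. Fix $0<\delta\le\delta_0$ with $p\delta<1$ and $(1-p\delta)^{-k}\le1+\eta$. Put
\[
s_1:=\lfloor\delta s_*\rfloor,\qquad h:=Ns_1,\qquad s_0:=s_*-(p-1)s_1 .
\]
Let $A_1,\ldots,A_{ph}$ be given by Lemma~\ref{lem:absorber}, and let $H_c'$ be the reduced system obtained from $H_c$ by Lemma~\ref{lem:reduce}. Let $\cF$ consist of:
\begin{itemize}
\item the load tests of $H$;
\item for each hole $(U,c)$, the test giving weight $1$ to each singleton $\{u\}\subseteq U$ with $(u,c)$ forbidden;
\item for each allowed placement $(u,c)$, the load test $\phi^{u,c}$ of $u$ in $H_c'$.
\end{itemize}
All these tests are $1$-bounded on $V$. The family is local, because every edge of every $H_c'$ lies in an edge of $H$.

The vertices outside the sets $A_c$ form a pool $R_0$ of order $b-(p-1)h=Ns_0$. By \eqref{eq:restrict}, $\phi(R_0)\le\phi(V)+\eta$ for all $\phi\in\cF$. Starting from $R_0$, apply Lemma~\ref{lem:nibble} successively with $s=s_0,s_0-1,\ldots,s_1+1$. The errors add up to at most $1/s_1=o(1)$. Hence every pool along the way induces a $3\eta$-good system, and the lemma applies at each step. We obtain $N(s_0-s_1)=b-ph$ disjoint independent transversals. The uncovered vertices form a pool $L$ of order $h$ with $\phi(L)\le\phi(V)+3^{-k}$ for all $\phi\in\cF$. In particular:
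\begin{itemize}
\item each hole is forbidden for at most $0.11h$ vertices of $L$;
\item $\phi^{u,c}(L)\le2\cdot3^{-k}$ for each allowed placement $(u,c)$.
\end{itemize}

For each block $U$, independently choose a uniform bijection from $L\cap U$ to the $h$ holes at $U$. There are two kinds of bad events: that a given forbidden placement is used, and that all vertices of a given edge $f\subseteq L$ of $H_c'$ are placed in color $c$. A bad event $B$ that prescribes $j$ placements involves $j$ vertices and $j$ holes, and it has probability $h^{-j}$. Put $x_B:=(9/4)^jh^{-j}$. By Lemma~\ref{lem:absorber}(a) and the two properties of $L$, the sum of $x_B$ over the bad events involving any given vertex or any given hole is at most
\[
\frac94\cdot0.11+\Bigl(\frac94\Bigr)^k\cdot2\cdot3^{-k}<\frac13 .
\]
Therefore $x_B\prod_{B'\sim B}(1-x_{B'})\ge x_B(2/3)^{2j}=\Pr(B)$, and we can avoid all bad events.

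Add to each $A_c$ the vertices placed in color $c$. This gives a transversal. Suppose that it contains an edge $e$ of $H$. All placements used are allowed, so $|e\setminus A_c|\ge2$ by the independence of $A_c$ and Lemma~\ref{lem:absorber}(c). Then $e\setminus A_c$ is an edge of $H_c$, so it contains an edge of $H_c'$, and a bad event occurs. This contradiction shows that the $ph$ completed sets are independent transversals. Together with the $b-ph$ found by the nibble, they partition $V(H)$.
\end{proof}

\begin{remark}
The bound $k\ge50$ is needed only for the numerical estimates, and we have not optimized it. Our argument gives nothing for graphs or for very small $k$. For fixed $k$, the exact position of $\sigma_k$ within the interval of Corollary~\ref{cor} is not determined here.
\end{remark}

\end{document}
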